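# All local geometrical equivalents of the anisotropic Landau-Lifshitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all equations that can be obtained from the Landau-Lifshitz equation (LLE) by a real local transformation of the spin field. The transformation may have any order, the anisotropy energy may be any analytic function, and the form of the resulting equation is not prescribed. Up to invertible changes of variables, the $su(2)$ model has at most three kinds of equivalents: the LLE itself, its Madelung form and the cubic nonlinear Schrödinger equation. The $su(1,1)$ model has two more, a derivative Schrödinger equation and the Kaup-Boussinesq system. We give the exact condition on the anisotropy for each of them. In particular, the biaxial LLE has no Hasimoto-Lakshmanan transformation of any order, and its spin field can be recovered without integration from the curvature of the associated space curve alone.

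## 1 Introduction

The magnetization of a one-dimensional ferromagnet obeys the Landau-Lifshitz equation (LLE) [1]
$$
\mathbf S_t=\mathbf S\wedge \mathbf S_{xx}+\mathbf S\wedge J\mathbf S,\qquad J=\mathrm{diag}(J_1,J_2,J_3),\quad J_1\le J_2\le J_3, \tag{1.1}
$$
which is integrable [2]. We treat it within a larger family. Let $\Sigma$ be the surface $S_3^2+\epsilon(S_1^2+S_2^2)=1$, $\epsilon=\pm1$, with $S_3>0$ if $\epsilon=-1$. Its metric $g=dS_1^2+dS_2^2+\epsilon\,dS_3^2$ has curvature $\epsilon$. Writing $i$ for the rotation of tangent vectors by $\pi/2$, we consider
$$
\mathbf S_t=i\,(\nabla_x\mathbf S_x+\operatorname{grad}W), \tag{1.2}
$$
where $W$ is any real analytic function on $\Sigma$. Equation (1.1) is the case $\epsilon=1$, $W=\frac12\mathbf S\cdot J\mathbf S$.

For $J=0$ one regards $\mathbf S$ as the unit tangent of a space curve. Its curvature and torsion then satisfy a closed system, the nonlinear Schrödinger equation (NLSE) [3, 4]. This is the geometrical, or Lakshmanan, equivalence, and its gauge version is given in [5]. Uniaxial chains were related to the NLSE in [6]-[8]. For the biaxial chain, a Schrödinger-like gauge counterpart is due to Ding (see [9] and references therein), and Myrzakulova, Nugmanova, Yesmakhanova and Myrzakulov [10, Theorem 1] obtained the corresponding geometrical equivalence. That counterpart is not closed in the curvature and torsion. It contains auxiliary functions which must be computed from the moving frame.

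Many substitutions between integrable Schrödinger-type systems are known [11], among them a chain of Miura maps starting from the complex Heisenberg model [12]. A general approach to substitutions through pseudosymmetries was proposed in [13]. Igonin and Manno [14] described the Lie algebras that govern the Lax pairs of the complex LLE and NLSE, and such algebras give necessary conditions for Bäcklund transformations between two given equations. To our knowledge, the set of all equivalents of the LLE has not been determined.

We determine this set in Theorem 1, for every $W$ and both signs of $\epsilon$. The systems on the list are of known types. The new results are the completeness of the list, with no bound on the order and no integrability assumption, and the exact conditions on $W$. They show that the LLE is mapped to the NLSE only when $W=\frac\epsilon2\ell^2+\tilde\ell$, where $\ell,\tilde\ell$ are linearly dependent linear functions of $\mathbf S$, and that the map is then given by $\mathbf S_x+\operatorname{grad}\ell$ (Theorem 2). They also show that in the biaxial case any nonconstant local observable determines $\mathbf S$ (Theorem 3).

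Sec. 2 fixes the notation and derives four reductions of the LLE. In Sec. 3 we define factors of the LLE and find functions that they must contain. Sec. 4 treats the factors that are closed under integration, and Sec. 5 completes the classification. Applications are given in Sec. 6 and conclusions in Sec. 7.

## 2 Landau-Lifshitz equation

### 2.1 Equation and its linearization

A *differential function* is a real analytic function of $\mathbf S$ and finitely many of its $x$-derivatives, defined on an open set of jets. Its *order* is that of the highest derivative present. The total derivatives $D=D_x$ and $D_t$, the latter computed from (1.2), act on functions and forms. They commute with each other and with $d$. The operator $D$ raises the order of a nonconstant function by exactly one.

Linear spans of forms are taken with differential functions as coefficients. We work near a generic jet and shrink the domain finitely many times, so that ranks are constant and denominators do not vanish. Identities found in this way extend by analyticity.

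Take a positively oriented orthonormal coframe $\theta^1,\theta^2$ on $\Sigma$ with connection form $\omega$:
$$
d\theta^1=\omega\wedge\theta^2,\qquad d\theta^2=-\omega\wedge\theta^1,\qquad d\omega=-\epsilon\,\theta^1\wedge\theta^2 . \tag{2.1}
$$
The form $\vartheta_0=\theta^1+i\theta^2$ identifies tangent vectors with complex numbers. Put
$$
\nabla=D+i\omega(\mathbf S_x),\qquad \nabla_t=D_t+i\omega(\mathbf S_t),\qquad \delta=d+i\omega,
$$
$$
p=p_1=\mathbf S_x,\qquad p_{j+1}=\nabla p_j,\qquad \vartheta_j=\nabla^j\vartheta_0 .
$$
Then $(\mathbf S,p_1,\dots,p_j)$ are coordinates on the $j$-jets. Let $\Omega_j$ be the span of their differentials, with $\Omega_j=0$ for $j<0$, and let $\Omega=\bigcup\Omega_j$. We use the same letters for the complexified spaces.

Since the connection has no torsion, $\delta p=\vartheta_1$, $\delta\mathbf S_t=\nabla_t\vartheta_0$ and $\nabla_tp=\nabla\mathbf S_t$. The curvature identities are
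$$
[\delta,\nabla]=\tfrac\epsilon2(\bar p\vartheta_0-p\bar\vartheta_0),\qquad
[\nabla_t,\nabla]=\tfrac\epsilon2(\bar p\,\mathbf S_t-p\,\overline{\mathbf S_t})=\tfrac{i\epsilon}2D(|p|^2+2W).
$$
Hence
$$
\delta p_j\equiv\vartheta_j \pmod{\Omega_{j-2}}, \tag{2.2}
$$
and the operator $T=\nabla_t+\frac{i\epsilon}2(|p|^2+2W)$ commutes with $\nabla$. Applying $\delta$ and then $\nabla^j$ to (1.2), we obtain
$$
T\vartheta_j\equiv i(\vartheta_{j+2}+\rho\,\vartheta_j+b\,\bar\vartheta_j)\pmod{\Omega_{j-1}},\qquad
\rho=\epsilon|p|^2+\tfrac12\Delta W+\epsilon W. \tag{2.3}
$$
The value of $b$ will not be needed.

By a *linear function* $\ell$ we mean a linear form in $S_1,S_2,S_3$. These are exactly the solutions of $\operatorname{Hess}\ell=-\epsilon\ell g$. The quantity $\sigma=|\operatorname{grad}\ell|^2+\epsilon\ell^2$ is constant, and the Killing fields of $\Sigma$ are the fields $i\operatorname{grad}\ell$.

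We now examine four pairs of real differential functions. A pair is *closed* if its $t$-derivatives are functions of the pair and its $x$-derivatives. In each case the leading terms show that the pair and its $x$-derivatives are independent, and that a function of them of order $\le j$ involves only those of order $\le j$. Additive constants in $W$ are ignored.

### 2.2 Madelung equation

Let $\ell\ne0$ be linear. Choose coordinates $f=\ell$ and $\varphi$ with $\partial_\varphi=i\operatorname{grad}\ell$ and $g=df^2/m+m\,d\varphi^2$, where $m=\sigma-\epsilon f^2$. With $v=\varphi_x$, equation (1.2) reads
$$
f_t=-(mv)_x-W_\varphi,\qquad \varphi_t=\frac{f_{xx}}m-\frac{m'f_x^2}{2m^2}-\frac{m'v^2}2+W_f .
$$
The pair $(f,v)$ is closed exactly when $W_\varphi$ and $DW_f$ do not depend on $\varphi$, that is, when
$$
W=V(f)+\varphi\,(a_1f+a_0) \tag{2.4}
$$
with constants $a_0,a_1$. It then satisfies
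$$
f_t=-(mv)_x-a_1f-a_0,\qquad
v_t=\Big(\frac{f_{xx}}m-\frac{m'f_x^2}{2m^2}-\frac{m'v^2}2+V'(f)\Big)_x+a_1v. \tag{2.5}
$$
On the sphere $\varphi$ is periodic. So $a_0=a_1=0$ there, and (2.4) means that $W$ is axially symmetric.

### 2.3 NLSE

Let $\ell$ be linear, possibly zero, and put
$$
h=\operatorname{grad}\ell,\qquad q=p+h,\qquad f=|q|^2,\qquad v=\operatorname{Im}(\nabla q/q). \tag{2.6}
$$
For $\epsilon=1$ and $\ell=0$, the functions $f,v$ are the squared curvature and the torsion of the space curve.

Write $W=\frac\epsilon2\ell^2+\tilde W$, $\tilde h=\operatorname{grad}\tilde W$ and $\delta\tilde h=A\vartheta_0+B\bar\vartheta_0$, where $A=\frac12\Delta\tilde W$. Since $\delta h=-\epsilon\ell\vartheta_0$, we have
$$
\mathbf S_t=i(\nabla+\epsilon\ell)q+i\tilde h,\qquad \nabla_tq=(\nabla-\epsilon\ell)\mathbf S_t .
$$
Therefore
$$
Tq=i\Big(\nabla^2q+\tfrac\epsilon2(|q|^2-\sigma)q+(A+\epsilon\tilde W)q+B\bar q+E\Big),\qquad E=[\tilde h,h]. \tag{2.7}
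$$
In particular $f_t=-2(fv)_x-2\operatorname{Im}(B\bar q^2+E\bar q)$. If the pair is closed, the last term depends only on $|q|$. This forces $B=E=0$.

The condition $B=0$ means $\operatorname{Hess}\tilde W=Ag$. Taking the divergence gives $d(A+\epsilon\tilde W)=0$, so $\tilde W$ is a linear function $\tilde\ell$ up to a constant. Then $E=\epsilon(\tilde\ell\operatorname{grad}\ell-\ell\operatorname{grad}\tilde\ell)$, and we arrive at
$$
W=\tfrac\epsilon2\ell^2+\tilde\ell,\qquad \ell,\tilde\ell\ \text{ linearly dependent linear functions}. \tag{2.8}
$$
Conversely, assume (2.8). Since $T$ and $\nabla$ commute, a rotation of the frame along a solution turns (2.7) into
$$
iq_t+q_{xx}+\tfrac\epsilon2|q|^2q=0. \tag{2.9}
$$
The pair $(f,v)$ then satisfies (2.5) with $m=2f$, $V'=\epsilon f/2$ and $a_0=a_1=0$.

### 2.4 Derivative NLSE

In this subsection and the next, $\epsilon=-1$ and $(X,Y)$ are any positively oriented half-plane coordinates on $\Sigma$. Thus $\theta^1=\omega=dX/Y$ and $\theta^2=dY/Y$. The dual frame $e_1=Y\partial_X$, $e_2=Y\partial_Y$ satisfies $[e_2,e_1]=e_1$. Put $p=\xi+i\zeta$, $P=e_1W$ and $G=W+e_2W$. Then $\mathbf S_t=U^1+iU^2$, where
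$$
U^1=-(\zeta_x+\xi^2+e_2W),\qquad U^2=\xi_x-\xi\zeta+P .
$$
The relation $\nabla_tp=\nabla\mathbf S_t$ gives
$$
\xi_t=-\big(r+\tfrac32\xi^2\big)_x,\qquad \zeta_t=DU^2,\qquad r:=\zeta_x+\tfrac12\zeta^2+G. \tag{2.10}
$$

Consider the pair $\xi$, $w=\zeta+h$, where $h$ is a real function on $\Sigma$. We have
$$
r=w_x+\tfrac12w^2-\xi\,e_1h-w\,(e_2h+h)+H,\qquad H=h\,e_2h+\tfrac12h^2+G .
$$
Suppose the pair is closed. The coefficients of $\xi_x$ and $w_x$ in $\xi_t$ show that $e_1h$ and $e_2h+h$ are constant. After adding a constant to $h$ we get $h=-L(X)/Y$, where $L$ is a polynomial of degree $\le1$.

Next, $DH=\xi\,e_1H+(w+L/Y)e_2H$ must depend only on $\xi,w$. So $e_2H=a$ and $e_1H$ are constant, $aL=0$, and $e_1H=[e_2,e_1]H=0$. Solving for $W$ gives
$$
W=-\frac{L^2}{2Y^2}+\frac{M(X)}Y+a\log Y . \tag{2.11}
$$
With this $W$,
$$
w_t=DU^2-L'U^1+\frac LYU^2=(\xi_x-\xi w+L'w)_x+YM''\xi+\frac{LM'-L'M}Y .
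$$
Thus the pair is closed exactly when $h=-L/Y$ up to a constant and (2.11) holds with
$$
L''=M''=0,\qquad LM'=L'M,\qquad aL=0. \tag{2.12}
$$
The function $q=\xi+L'+iw$ then satisfies
$$
q_t=iq_{xx}-\big(|q|^2+\tfrac12q^2\big)_x+2L'q_x-a\operatorname{Im}q. \tag{2.13}
$$

### 2.5 Kaup-Boussinesq system

Finally consider the pair $(\xi,r)$ of (2.10). We have $r_t=(D^2+\zeta D)U^2+U^1e_1G+U^2e_2G$. Using $e_1G=e_2P$ we find
$$
\begin{aligned}
r_t-\xi_{xxx}+2r\xi_x+\xi r_x={}&(2G+e_2G+e_1P)\,\xi_x+(e_1^2P)\,\xi^2+2(e_2e_1P)\,\xi\zeta\\
&+(e_2^2P+e_2P)\,\zeta^2+P\,e_2G-(e_2W)(e_1G).
\end{aligned} \tag{2.14}
$$
The right side does not contain $\zeta_x$. So the pair is closed exactly when this side is a function of $\xi$ and $\xi_x$ alone.

The coefficients of $\xi\zeta$ and $\xi^2$ then show that $e_1P=Y^2W_{XX}$ is constant. The coefficient of $\xi_x$ shows that $(e_2+2)(e_2+1)W$ is constant. Hence $W=L(X)/Y+Q(X)/Y^2$ with $L''=Q'''=0$. For such $W$ the right side of (2.14) equals $Q''\xi_x+(2QL'-LQ')/Y^2$. The condition for closedness is therefore
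$$
W=\frac{L(X)}Y+\frac{Q(X)}{Y^2},\qquad L''=Q'''=0,\qquad 2QL'=LQ'. \tag{2.15}
$$
Since $1/Y$ and $X/Y$ are linear functions, this $W$ has degree at most two in $\mathbf S$. With $\eta=r+\frac12\xi^2-\frac12Q''$ we obtain the Kaup-Boussinesq system [15]
$$
\xi_t+(\eta+\xi^2)_x=0,\qquad \eta_t+2(\xi\eta)_x=\xi_{xxx}. \tag{2.16}
$$
In the variables $f=\xi$, $v=\eta+\xi^2$ it reads
$$
f_t=-v_x,\qquad v_t=f_{xxx}-2vf_x-4fv_x+6f^2f_x. \tag{2.17}
$$
The first equation is that of (2.5) with $m=1$ and $a_0=a_1=0$.

## 3 Factors of the LLE

### 3.1 Definition

Let $w_1,\dots,w_l$ be any nonconstant differential functions, and let $N\subset\Omega$ be the span of all the forms $d(D^aD_t^bw_n)$. The *factor* $\mathcal F$ generated by the $w_n$ is the set of differential functions whose differentials lie in $N$. Locally, these are the functions of finitely many $D^aD_t^bw_n$. So $\mathcal F$ is everything that can be computed from the $w_n$ without integration.

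Two transformations generate the same factor exactly when each is expressed through the other and its derivatives. Classifying the equivalents of the LLE up to invertible changes of variables therefore means classifying its factors. A transformation with a nonlocal phase, $q=q_0\exp(i\int\chi\,dx)$ with local $q_0,\chi$, is included through $|q|^2$ and $(\arg q)_x$.

The *defect* of $\mathcal F$ is $\dim\Omega/N$. It counts the integration constants needed to recover $\mathbf S$. The *full* factor, of defect $0$, consists of all differential functions. We write $N_j=N\cap\Omega_j$ and $\mathcal F_{\mathbb C}=\mathcal F+i\mathcal F$, and $\mathcal F_j$ denotes the elements of order $\le j$. A form is *basic* if it is a finite sum of terms $f\,df'$ with $f,f'\in\mathcal F_{\mathbb C}$. The operators $D$ and $D_t$ preserve basic forms.

### 3.2 Filtration by order

For a nonconstant real $w\in\mathcal F$ of order $k$, define its *symbol* $c\neq0$ and the function $s$ by
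$$
dw\equiv c\,(\vartheta_k+s\,\vartheta_{k-1})+\text{c.c.}\pmod{\Omega_{k-2}}, \tag{3.1}
$$
where the term with $s$ is absent if $k=0$. By (2.3), $D^aD_t^bw$ has order $k+a+2b$ and symbol $i^bc$.

Take $w=w_1$, and let $N_j^\circ$ be the span of those $d(D^aD_t^bw_n)$ that lie in $\Omega_j$. For $j\ge k+2$ it maps onto $\Omega_j/\Omega_{j-1}$. Hence $\Omega_j=N_j^\circ+\Omega_{k+1}$ and $N_j=N_j^\circ+N_{k+1}$. So the defect is finite, and $N_j=N_j^\circ$ for large $j$.

Now let $w$ be arbitrary again. The basic form
$$
\gamma=\tfrac12(D^2-iD_t)\,dw \tag{3.2}
$$
has leading term $c\,\vartheta_{k+2}$. Let $\alpha\equiv c'\vartheta_j+c''\bar\vartheta_j \pmod{\Omega_{j-1}}$ be any basic form. Applying $D$ does not change $c',c''$, so we may take $j$ large. Then $D^{j-k-2}\gamma$, its conjugate and a basis of $N_{j-1}^\circ$ made of differentials form a basis of $N_j$. Express these forms and $\alpha$ through the differentials of finitely many independent elements of $\mathcal F$. All coefficients lie in $\mathcal F_{\mathbb C}$. By Cramer's rule so do the coordinates of $\alpha$ in this basis, and two of these are $c'/c$ and $c''/\bar c$.

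Suppose $N_j$ has a basis of real basic forms. Their leading coefficients are $\mathcal F_{\mathbb C}$-multiples of $c$, so $N_{j-1}$ is cut out by linear equations with coefficients in $\mathcal F$. By descending induction, every $N_j$ has a basis of real basic forms.

If $\alpha$ is one of them, then $d\alpha\in\Lambda^2N$ and $d\alpha\in\Omega\wedge\Omega_j$. The map $N/N_j\to\Omega/\Omega_j$ is injective, and so is its exterior square. Hence $d\alpha\in N\wedge N_j$. By the Frobenius theorem, applied on a finite jet space that carries all these forms, $N_j$ is spanned by differentials. We have proved:

**Lemma 1.** *(a) The defect is finite, and each $N_j$ is spanned by differentials of elements of $\mathcal F_j$.*

*(b) Let $c$ be the symbol of a nonconstant element of $\mathcal F$. If a basic form equals $c'\vartheta_j+c''\bar\vartheta_j$ modulo $\Omega_{j-1}$, then $c'/c$ and $c''/\bar c$ lie in $\mathcal F_{\mathbb C}$.*

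### 3.3 Invariants

We call $\mathcal F$ *saturated* if $D\phi\in\mathcal F$ implies $\phi\in\mathcal F$ for every differential function $\phi$. The next computation adapts the idea of canonical densities [11].

Let $\nabla$ and $T$ act on $c$ with the opposite sign of the connection terms, so that the Leibniz rule holds for $c\,\vartheta_j$. Put $\lambda=\nabla c/c$ and $\mu=Tc/c$. Since $T$ and $\nabla$ commute, $D\mu=D_t\lambda$. Writing $c=|c|e^{-i\chi}$, we have
$$
\lambda=D\log|c|-i\tau,\qquad \tau=D\chi+\omega(\mathbf S_x). \tag{3.3}
$$
The function $\tau$ does not depend on the frame, and it is never constant. Indeed, if it were, $\chi$ would have order $0$ and $d\chi+\omega=0$, whereas $d\omega\ne0$.

The basic form $(D_t-iD^2)\gamma$ lies in $\Omega_{k+3}$, and its coefficient of $\vartheta_{k+3}$ is $-2i\lambda c$. Hence $\lambda\in\mathcal F_{\mathbb C}$ by Lemma 1(b). From (2.3), (3.1) and (3.2),
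$$
\gamma\equiv c\,\vartheta_{k+2}+(s+\lambda)c\,\vartheta_{k+1}+\bar\lambda\bar c\,\bar\vartheta_{k+1}\pmod{\Omega_k}.
$$
So the basic form $\alpha=D\gamma-2\lambda\gamma-\bar\lambda\bar\gamma$ satisfies, with $j=k+3$ and some $c_2,c_3$,
$$
\alpha\equiv c\,(\vartheta_j+s\,\vartheta_{j-1})+c_2\vartheta_{j-2}+c_3\bar\vartheta_{j-2}\pmod{\Omega_{j-3}}.
$$
Modulo $\Omega_{j-1}$ and $\bar\vartheta_j$ we compute
$$
\begin{aligned}
D\alpha&\equiv c\,\vartheta_{j+1}+(\lambda+s)c\,\vartheta_j,\\
D^2\alpha&\equiv c\,\vartheta_{j+2}+(2\lambda+s)c\,\vartheta_{j+1}+\big[(D\lambda+\lambda^2+2\lambda s+2Ds)c+c_2\big]\vartheta_j,\\
D_t\alpha&\equiv ic\,\vartheta_{j+2}+isc\,\vartheta_{j+1}+\big[(\mu+i\rho)c+ic_2\big]\vartheta_j .
\end{aligned}
$$
Therefore
$$
(D_t-iD^2+2i\lambda D)\alpha\equiv\big(\mu-iD\lambda+i\lambda^2+i(\rho-2Ds)\big)\,c\,\vartheta_j .
$$
The bracket lies in $\mathcal F_{\mathbb C}$ by Lemma 1(b). If $\mathcal F$ is saturated, then $D\mu=D_t\lambda$ gives $\mu\in\mathcal F_{\mathbb C}$, so $\rho-2Ds\in\mathcal F_{\mathbb C}$. Separating real and imaginary parts here and in (3.3), and using saturation again, we obtain:

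**Lemma 2.** *Let $\mathcal F$ be saturated and let $w\in\mathcal F$ be nonconstant. Then $|c|$, $\tau$, $\operatorname{Im}s$ and $\rho-2D\operatorname{Re}s$ belong to $\mathcal F$, and $\tau$ is not constant.*

## 4 Saturated factors

Let $\mathcal F$ be saturated and not full, and let $k$ be the least order of its nonconstant elements. By Lemma 1(a), $N_{k-1}=0$, so $\dim N_k$ is $1$ or $2$.

If $\dim N_k=1$, then $\mathcal F_k$ consists of the functions of a single $w$. By Lemma 2, $|c|$ is one of them. We replace $w$ by a function of $w$ so that $|c|=\frac12$.

### 4.1 Order zero

Let $k=0$. Then $\dim N_0=1$, because $\mathcal F$ is not full. We have $|\operatorname{grad}w|=1$ and may take $\theta^1=dw$. By (2.1), $\omega=\kappa\theta^2$ with $\kappa\neq0$. So $\tau=\kappa\operatorname{Im}p$, and Lemma 1(b) applied to $d\tau$ gives $\kappa=\kappa(w)$.

Now $d\theta^2=\kappa\,dw\wedge\theta^2$, so $\theta^2=K(w)\,d\phi$ for some functions $K$ and $\phi$. Then $D\phi=\tau/(\kappa K)\in\mathcal F$, and saturation gives $\phi\in\mathcal F_0$. This contradicts $\dim N_0=1$. Hence $k\ge1$.

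### 4.2 Dependence on the highest derivative

Put $z=p_k$, and suppose first that $\dim N_k=1$. Then $w_z=c=\frac12e^{-i\chi}$. With $\kappa=4w_{z\bar z}$, differentiation of $w_{\bar z}=\frac12e^{i\chi}$ gives $\chi_z=-i\kappa c$. This is the coefficient of $\vartheta_{k+1}$ in $d\tau$, so $\kappa\in\mathcal F_k$ by Lemma 1(b). Thus $\kappa=\kappa(w)$. The function
$$
\chi_{z\bar z}=-\tfrac i4(\kappa'+\kappa^2)
$$
is real, so $\kappa'+\kappa^2=0$.

If $\kappa\ne0$, we shift $w$ and change its sign if necessary, so that $\kappa=1/w$ and $w>0$. Then $(we^{i\chi})_z=1$ and $(we^{i\chi})_{\bar z}=0$. Hence
$$
w=|q|,\qquad q=we^{i\chi}=p_k+h,\qquad \operatorname{ord}h\le k-1. \tag{4.1}
$$

If $\kappa=0$, then $\chi$ has order $\le k-1$. So $\tau$ lies in $\mathcal F_k$, and both $\tau$ and $w$ are affine in $p_k$. Since $\tau$ is not constant, a choice of the sign of $w$ gives
$$
w=\operatorname{Re}(e^{-i\chi}p_k+h),\qquad \tau=Cw+C',\qquad \operatorname{ord}\chi,\ \operatorname{ord}h\le k-1, \tag{4.2}
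$$
with constants $C>0$ and $C'$.

Suppose now that $\dim N_k=2$, and let $dw^1,dw^2$ be a basis of $N_k$. Since $N_{k-1}=0$, the symbols $c_1,c_2$ of $w^1,w^2$ are independent over $\mathbb R$. By Lemmas 1 and 2, the products $\operatorname{Re}(c_a\bar c_b)$ are functions of $w^1,w^2$. So the $(w^1,w^2)$-plane carries a metric for which every map $p_k\mapsto(w^1,w^2)$, with the lower jets fixed, is a local isometry. This metric is flat, and in suitably oriented Cartesian coordinates
$$
w^1+iw^2=e^{-i\chi}p_k+h,\qquad \operatorname{ord}\chi,\ \operatorname{ord}h\le k-1. \tag{4.3}
$$
Again $\tau$ is a nonconstant element of $\mathcal F_k$ that is affine in $p_k$. After a constant rotation of $(w^1,w^2)$, relation (4.2) holds for $w=w^1$.

### 4.3 The case (4.1)

Write $\delta h\equiv h_1\vartheta_{k-1}+h_2\bar\vartheta_{k-1}\pmod{\Omega_{k-2}}$, where $h_1,h_2$ have order $\le k-1$. From $dw=\operatorname{Re}(e^{-i\chi}\delta q)$ and (2.2),
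$$
s=h_1+e^{2i\chi}\bar h_2 .
$$
By Lemma 2, $\operatorname{Im}s$ depends only on $|q|$. Varying $\chi=\arg q$ with $|q|$ and the lower jets fixed gives $h_2=0$. By Lemma 2 again,
$$
\rho-2D\operatorname{Re}h_1\quad\text{is a function of }|p_k+h| . \tag{4.4}
$$

If $k\ge2$, this expression is affine in $p_k$, so it must be constant. Then $D\operatorname{Re}h_1$ has order $1$. Thus $\operatorname{Re}h_1$ has order $0$, and $D\operatorname{Re}h_1$ is linear in $p$. This is impossible, because $\rho$ contains $\epsilon|p|^2$.

Hence $k=1$, and $h$ is a vector field on $\Sigma$ with $\delta h=h_1\vartheta_0$. Comparing the terms linear in $p$ in (4.4), we get $h=\operatorname{grad}\ell$ with $\ell=-\epsilon\operatorname{Re}h_1$. The Hessian of $\ell$ is symmetric, so $h_1$ is real and $\operatorname{Hess}\ell=-\epsilon\ell g$. Thus $\ell$ is linear, and $(w^2,\tau)$ is the pair (2.6).

The $x$-derivatives of this pair supply two independent symbols in every order $\ge2$, and $dw$ spans $N_1$. So their differentials span $N$, and the pair is closed. This is the case of Sec. 2.3.

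### 4.4 The case (4.2)

If $k\ge2$, put $z=p_{k-1}$. The coefficient of $p_k$ in $\tau=Cw+C'$ gives $\chi_z=\frac C2e^{-i\chi}$. Then $\chi_{z\bar z}=-iC^2/4$ is not real, which is a contradiction.

So $k=1$, and we rotate the frame to make $\chi=0$. Now (4.2) gives $\omega=C\theta^1$, and (2.1) gives $C^2=-\epsilon$. Hence $\epsilon=-1$ and $\omega=\theta^1$. Then $d\theta^2=0$, so $\theta^2=dY/Y$ for some $Y>0$. Also $d(Y\theta^1)=0$, so $\theta^1=dX/Y$. These are half-plane coordinates, and $\xi=\tau\in\mathcal F$.

If $\dim N_1=2$, then by (4.3) the space $N$ is spanned by the differentials of $\xi$, $\zeta+\operatorname{Im}h$ and their $x$-derivatives. This is the case of Sec. 2.4.

If $\dim N_1=1$, then (2.10) and saturation give $r\in\mathcal F$. The symbols of $\xi_x$ and $r$ are independent, so $N$ is spanned by the differentials of $\xi$, $r$ and their $x$-derivatives. This is the case of Sec. 2.5.

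**Lemma 3.** *A saturated factor is full or is generated by one of the closed pairs of Secs. 2.3-2.5.*

## 5 Classification of the geometrical equivalents

Call a factor *listed* if it is full or is generated by a closed pair of Secs. 2.2-2.5.

If $\mathcal F$ is not saturated, adjoin a function $\phi\notin\mathcal F$ with $D\phi\in\mathcal F$. The resulting factor $\mathcal G$ has smaller defect. Finitely many such steps lead to a saturated factor, which is listed by Lemma 3. It therefore suffices to show that $\mathcal F$ is listed whenever $\mathcal G$ is.

### 5.1 Derivations

Choose $\phi_1,\dots,\phi_d$ among the $D_t^b\phi$ so that their differentials form a basis of $N(\mathcal G)/N(\mathcal F)$. Every element of $\mathcal G$ is a function of the $\phi_n$ and of elements of $\mathcal F$. So the partial derivatives $Z_n=\partial/\partial\phi_n$ are commuting derivations of $\mathcal G$, and their common kernel is $\mathcal F$. Let $\mathfrak z\neq0$ be their real span. It has three properties.

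1. $[Z_n,D]=0$. This commutator kills $\mathcal F$, and it kills each $\phi_l$ because $D\phi_l\in\mathcal F$.
2. $[Z_n,D_t]\in\mathfrak z$. Indeed $D(Z_nD_t\phi_l)=Z_nD_tD\phi_l=0$, so the coefficients in $[Z_n,D_t]=\sum_l(Z_nD_t\phi_l)Z_l$ are constant.
3. $Z_n$ does not raise the order. For large $j$, Lemma 1(a) shows that the elements of $\mathcal G_j$ are functions of the $\phi_l$ and of elements of $\mathcal F_j$, so $Z_n\mathcal G_j\subset\mathcal G_j$. For smaller $j$, apply a power of $D$ and use property 1.

We now find $\mathfrak z$ for each listed $\mathcal G$.

### 5.2 The full factor

Each $Z\in\mathfrak z$ is the prolongation of a vector field on $\Sigma$. Take a conformal coordinate $u$ with $g=e^{2\psi}|du|^2$, and let $Zu=y(u,\bar u)$. Equation (1.2) reads $u_t=i(u_{xx}+2\psi_uu_x^2)$ plus terms of order $0$.

By properties 2 and 3, $[Z,D_t]u$ has order $0$. Its coefficient of $\bar u_{xx}$ gives $y_{\bar u}=0$. Its coefficient of $u_x^2$ then gives
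$$
\partial_u\big(y'+\overline{y'}+2Z\psi\big)=0 .
$$
So the Lie derivative of $g$ along $Z$ is a constant multiple of $g$. The curvature is a nonzero constant, so this multiple is zero and $Z$ is a Killing field.

Commuting elements of $so(3)$ or $so(2,1)$ are proportional. Hence $\mathfrak z=\mathbb R\,\partial_\varphi$ in the notation of Sec. 2.2. Thus $\mathcal F$ consists of the functions of the Madelung pair and its $x$-derivatives, and it is listed.

### 5.3 Madelung equation, NLSE and Kaup-Boussinesq system

Here $f,v$ and their $x$-derivatives are independent variables on $\mathcal G$. We shall use the following evident fact.

$(*)$ *If a total $x$-derivative depends only on $f,v,f_x$, then it has the form $K(f)f_x$.*

Let $Z\in\mathfrak z$. By properties 2 and 3, both $Zf=y$ and $[Z,D_t]f$ are functions of $f$. The first equation of (2.5) then gives
$$
D\big(y'mv-ym'v-m\,Zv\big)=y''mvf_x+(\text{a function of }f).
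$$
By $(*)$ the right side vanishes. So for some constant $\beta$,
$$
y''=0,\qquad Zv=\nu v+\frac\beta m,\qquad \nu=y'-\frac{ym'}m . \tag{5.1}
$$
The same applies to $[Z,D_t]\in\mathfrak z$. In particular, $[Z,D_t]v$ is a function of $f,v$ only.

For the system (2.17) we have $m=1$, and the coefficient of $v_x$ in $[Z,D_t]v$ is $-4y$. So $y=0$. Then $[Z,D_t]v=-2\beta f_x$, so $\beta=0$ and $Z=0$. Hence this case does not occur.

For the system (2.5) we calculate modulo total derivatives and functions of $f,v$. Then $Z(v_t)\equiv0$, and integration by parts gives
$$
0\equiv D_t(Zv)\equiv\nu''\Big(\frac{f_x^3}{2m}+\frac{mv^2f_x}2\Big)+\beta\Big(\frac1m\Big)''mvf_x .
$$
Since $m$ is a nonconstant polynomial, $(*)$ yields $\beta=0$ and $\nu''=0$. Thus $m$ divides $ym'$, where $\deg y\le1$. There are three possibilities.

- **$m=\sigma-\epsilon f^2$ with $\sigma\ne0$.** Then $m$ and $m'$ are coprime, so $y=0$ and $Z=0$. This case does not occur.
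- **$m=2f$ (the NLSE).** Then $y=\alpha f$ and $Zv=0$. Hence $[Z,D_t]v=\frac12\epsilon\alpha f_x$, which forces $\alpha=0$. This case does not occur.
- **$m=f^2$, $\epsilon=-1$.** Then $\mathfrak z$ is spanned by the prolongation of $f\partial_f-v\partial_v$. Changing the sign of $\ell$ if necessary, we take $X=\varphi$, $Y=1/f$ as half-plane coordinates. The kernel of $\mathfrak z$ consists of the functions of $\xi=fv$, $\zeta=-f_x/f$ and their $x$-derivatives. This is the pair of Sec. 2.4 with $h=0$, so $\mathcal F$ is listed.

### 5.4 Derivative NLSE

Here $Zq=y(q,\bar q)$, and $[Z,D_t]q$ contains no derivatives of $q$. By (2.13), its coefficients of $\bar q_{xx}$ and $q_x^2$ give $y=\alpha q+\beta$ with complex constants $\alpha,\beta$. The remaining terms with derivatives vanish only if
$$
(Z-\alpha)\big(|q|^2+\tfrac12q^2\big)=\bar\alpha|q|^2+\tfrac\alpha2q^2+\beta\bar q+(\beta+\bar\beta)q
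$$
is constant. So $Z=0$, and this case does not occur.

Every factor is therefore listed. Together with the calculations of Sec. 2, this proves the main result.

**Theorem 1.** *Let $\epsilon=\pm1$, and let $W$ be any real analytic function on $\Sigma$. Every factor of the LLE (1.2) is either full or of one of the following four types. Each pair in the table is closed, and generates a factor of the stated defect, if and only if $W$ satisfies the stated condition up to an additive constant.*

| Type | $\epsilon$ | Pair | Condition on $W$ | Equation | Defect |
|---|---|---|---|---|---|
| I | $\pm1$ | $\ell,\ \varphi_x$ | (2.4) | Madelung equation (2.5) | 1 |
| II | $\pm1$ | $f,\ v$ of (2.6) | (2.8) | NLSE (2.9) | 3 |
| III | $-1$ | $\xi,\ \zeta-L/Y$ | (2.11), (2.12) | derivative NLSE (2.13) | 2 |
| IV | $-1$ | $\xi,\ r$ | (2.15) | Kaup-Boussinesq system (2.16) | 3 |

## 6 Some applications

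### 6.1 Equivalence between the LLE and the NLSE

Theorem 1 lists factors. We now check that the NLSE cannot be hidden in a factor of another type by an invertible change of variables.

Suppose that the differential functions $\hat f>0$ and $\hat v$ are not both constant and satisfy (2.5) with $m=2\hat f$, $a_0=a_1=0$ and some $V$. This is the Madelung form of
$$
i\hat q_t+\hat q_{xx}+V'(|\hat q|^2)\hat q=0,\qquad \hat f=|\hat q|^2,\quad \hat v=(\arg\hat q)_x . \tag{6.1}
$$
The equation $\hat f_t=-2(\hat f\hat v)_x$ shows that $\hat f$ is not constant. Let it have order $k$ and symbol $c$. The same equation shows that $\hat v$ has order $k+1$ and that its symbol is a real multiple of $ic$. Hence the factor generated by $\hat f,\hat v$ has the odd defect $2k+1$, and $\hat f$ has the least order in it.

By Theorem 1 this factor has type I, II or IV, and $\hat f=y(f)$ with $y'\ne0$. Comparing the two equations for $\hat f_t$ gives
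$$
D(y'mv-2y\hat v)=y''mvf_x-y'(a_1f+a_0).
$$
By $(*)$, we get $y''=0$, $a_0=a_1=0$ and $2y\hat v=y'mv+\text{const}$.

In both (2.5) and (2.17),
$$
f_{tt}=-f_{xxxx}+2\,\frac{m'}m\,f_xf_{xxx}+\dots,
$$
where the dots involve at most second derivatives of $f,v$. The same formula holds for $\hat f$ with $m'/m$ replaced by $1/\hat f$. Comparison gives $m'/m=y'/y$. So $m$ has degree one, the type is II, and
$$
\hat f=\alpha f,\qquad \hat v=v+\beta/f
$$
with constants $\alpha>0$ and $\beta$. Finally, $v_t$ and $\hat v_t$ are total derivatives, while $(1/f)_t$ is not. So $\beta=0$.

**Theorem 2.** *The LLE (1.2) admits a nonconstant real local transformation, of any order, to an equation (6.1) if and only if $W$ has the form (2.8). Every such transformation is, up to a constant factor, the map $q=\mathbf S_x+\operatorname{grad}\ell$ of (2.6).*

For the classical equation (1.1), Theorems 1 and 2 give the following complete picture.

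| Anisotropy | Factors other than the full one | Map to the NLSE |
|---|---|---|
| $J_1=J_2=J_3$ | type I about any axis, and type II with $\ell=0$ | only Hasimoto's |
| $J_1=J_2<J_3$ | type I, and type II with $\ell=\pm\sqrt{J_3-J_1}\,S_3$ | exactly two |
| $J_1<J_2=J_3$ | type I only | none |
| $J_1<J_2<J_3$ | none | none |

### 6.2 The biaxial LLE

Let $\epsilon=1$. If the curvature and torsion form a closed pair, then $W$ is linear by Sec. 2.3. So for $J_1<J_3$ the auxiliary functions in [10, Theorem 1] cannot be eliminated in favour of the curvature, the torsion and their $x$-derivatives.

Now assume that $W$ is not axially symmetric. Both (2.4) and (2.8) fail, so every factor is full. For any nonconstant differential function $w$, the differentials $dS_1,dS_2,dS_3$ are then combinations of finitely many $d(D^aD_t^bw)$. Hence near a generic jet
$$
\mathbf S=\mathbf R(w,w_x,w_t,w_{xx},w_{xt},\dots) \tag{6.2}
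$$
with an analytic $\mathbf R$. If $W$ and $w$ are rational, then $\mathbf R$ is algebraic by the Jacobian criterion.

Substituting (6.2) into (1.2) and into the definition of $w$ gives a system of differential equations for the single function $w(x,t)$. Locally, its solutions correspond one to one with those of the LLE.

**Theorem 3.** *Let $\epsilon=1$, and let $W$ have no axis of rotational symmetry, as in (1.1) with $J_1<J_2<J_3$. Near a generic jet, any nonconstant differential function $w$, for example the squared curvature $\mathbf S_x^2$, determines $\mathbf S$ by a formula (6.2) that contains no integration. Thus every nonconstant real local transformation of this LLE is locally invertible.*

## 7 Conclusion

We have classified the real local geometrical equivalents of the LLE for arbitrary analytic anisotropy, in both the $su(2)$ and the $su(1,1)$ cases. There are four types besides the LLE itself, and each loses at most three integration constants. On the sphere, a transformation to the NLSE exists only for isotropic and easy-axis magnets, possibly with a field along the axis. The biaxial equation is equivalent to a system for its curvature alone, and it admits no reduction that loses information.

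The classification covers analytic transformations of the spin field that keep $x$ and $t$ fixed, do not depend on them explicitly, and are local up to a phase. It does not address Bäcklund correspondences or other transformations built from solutions of the Lax pair.
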